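\documentclass[12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[On the optimal step in Chernykh's inequality]{On the optimal step in Chernykh's inequality\\[3pt] for moduli of smoothness of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chernykh's sharp Jackson--Stechkin inequality in $L_2$ holds with the step $\pi/n$ for the first modulus of continuity and with the step $2\pi/n$ for the modulus of any order $m$. We prove that for all large $m$ it is false with the step $\pi/n$, and even with the step $1.0129\,\pi/n$. The obstruction comes from the zeros of the Riemann zeta function. We also show that the step $5\pi/(4n)$ suffices for every $m$, and we find the asymptotics, as $m\to\infty$, of the best constant at each step $\delta/n$ with $\delta\ge\pi$ in terms of an extremal problem for the midpoint rule.
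\end{abstract}

\maketitle

\section{Introduction}

We work in the space $L_2(\T)$ of complex-valued $2\pi$-periodic functions with the norm
$$
\|f\|=\bigg(\frac1{2\pi}\int_0^{2\pi}|f(x)|^2\dd x\bigg)^{1/2}=\bigg(\sum_{k\in\Z}|\widehat f_k|^2\bigg)^{1/2}.
$$
The distance from $f$ to the trigonometric polynomials of degree less than $n$ is
$$
E_{n-1}(f)=\bigg(\sum_{|k|\ge n}|\widehat f_k|^2\bigg)^{1/2},
$$
and the modulus of smoothness of order $m\in\N$ is
$$
\omega_m(f,h)=\sup_{0\le t\le h}\|\Delta_t^mf\|,\qquad
\Delta_t^mf(x)=\sum_{\nu=0}^m(-1)^\nu\binom m\nu f(x+\nu t).
$$
For $\delta>0$, let $K_m(\delta)$ be the least constant $K$ such that
\begin{equation}\label{JS}
E_{n-1}(f)\le K\,\omega_m\Big(f,\frac\delta n\Big)\quad\text{for all } f\in L_2(\T) \text{ and } n\in\N .
\end{equation}
Clearly, $K_m(\delta)$ does not increase with $\delta$.

In 1967, Chernykh~\cite{C1,C2} proved that
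\begin{equation}\label{Ch}
K_1(\pi)=\gamma_1\quad\text{and}\quad K_m(2\pi)=\gamma_m,\qquad\text{where}\quad \gamma_m=\binom{2m}{m}^{-1/2}.
\end{equation}
For $m=1$, the number $\pi$ cannot be decreased (see~\cite{AC}). For $m\ge2$, the gap between $\pi$ and $2\pi$ in~\eqref{Ch} leads to two classical questions, which are recorded, e.g., in~\cite[\S1]{BK}.

\begin{itemize}
\item[(A)] What is the constant $K_m(\pi)$?
\item[(B)] What is the optimal step $\delta_m=\inf\{\delta>0: K_m(\delta)\le\gamma_m\}$?
\end{itemize}

The best general estimates known to us are due to Vasil'ev~\cite{V} (see also~\cite[\S6]{BK}):
\begin{equation}\label{Vas}
K_m(\pi)\le\sqrt{\frac43}\,\gamma_m,\qquad \delta_m\le\frac{7\pi}5 .
\end{equation}
Related results for generalized moduli and for functions of several variables were obtained by Kozko and Rozhdestvenskii~\cite{KR} and by Gorbachev~\cite{G}. For $m=1,2$ and certain small steps, exact constants were found in~\cite{B} and~\cite{Bal}.

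The simplest conceivable answer to both questions is that the case $m=1$ is typical, that is, $K_m(\pi)=\gamma_m$ and $\delta_m\le\pi$. One may expect this at least in the limit $m\to\infty$. Indeed, $\pi/n$ is the step at which the differences of $e^{inx}$ are largest, and for each fixed $n$ the best constant at this step is at most $(1+o(1))\gamma_m$ (Remark~\ref{rem1}).

We show that this answer is wrong, even asymptotically. By Theorem~\ref{th1},
$$
\lim_{m\to\infty}\frac{K_m(\pi)}{\gamma_m}>1\qquad\text{and}\qquad
\liminf_{m\to\infty}\delta_m\ge\frac{2\pi^2}{\sqrt{4\pi^2-1}}=1.01291\ldots\cdot\pi .
$$
Theorem~\ref{th2} identifies the first limit, and Theorem~\ref{th3} shows that it is less than $1.021$. Theorem~\ref{th3} also improves both estimates~\eqref{Vas} for every $m$: the numbers $4/3$ and $7\pi/5$ can be replaced by $8/7$ and $5\pi/4$.

Let us describe the method. Following Chernykh, we average $\|\Delta_t^mf\|^2$ over $t$ with a nonnegative weight. As $m\to\infty$, the multiplier of the averaged difference turns into a midpoint Riemann sum of the weight, so the constant $\gamma_m$ requires a weight whose midpoint sums never fall below its integral. By a formula of M\"untz type (see~\cite[\S2.11]{T} and~\cite{BD}), the Mellin transform of the error of these sums vanishes at the nontrivial zeros of the Riemann zeta function. We insert this error into von Mangoldt's explicit formula and discard the terms of known sign, as is done in the estimation of discriminants~\cite{O}. What remains is a lower bound for the length of the support of the weight. No unproved hypothesis on the zeros is used.

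We do not obtain the exact values asked for in (A) and (B) for any individual $m\ge2$. Our proof also gives no explicit order from which on $K_m(\pi)>\gamma_m$, so this inequality is established only for $m=2$ (Remark~\ref{rem2}) and for all sufficiently large $m$.

The results are stated in Section~2. Section~3 contains the lemmas, and Section~4 derives the theorems from them. Throughout, $j$ runs over the odd positive integers, $u_+=\max(u,0)$, and $\chi_A$ is the indicator of a set $A$. An integral without limits is taken over $(0,\infty)$.

\section{Main results}

Put
$$
\tau_0=\frac{2\pi}{\sqrt{4\pi^2-1}}=1.01291\ldots
$$
Our principal result is the following one.

\begin{theorem}\label{th1}
Let $\pi\le\delta<\pi\tau_0$. Then
$$
\lim_{m\to\infty}\frac{K_m(\delta)}{\gamma_m}>1 .
$$
In particular, there are $c>1$ and $m_0\in\N$ such that for each $m\ge m_0$ one can find $n\in\N$ and $f\in L_2(\T)$ with
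$$
E_{n-1}(f)>c\,\binom{2m}m^{-1/2}\omega_m\Big(f,\frac\pi n\Big).
$$
\end{theorem}

To describe the limit, we introduce for a function $w$ on $(0,\infty)$ the midpoint sums with the step $2/y$,
$$
M_yw=\frac2y\sum_{j}w\Big(\frac jy\Big),\qquad y>0 .
$$
For $\tau\ge1$, let $\mathcal W_\tau$ consist of all nonnegative integrable functions $w$ that vanish outside $(0,\tau]$ and satisfy $M_yw\ge1$ for almost every $y\ge1$. Set
\begin{equation}\label{kappa}
\varkappa(\tau)=\inf_{w\in\mathcal W_\tau}\int w(s)\dd s .
\end{equation}

\begin{theorem}\label{th2}
Let $\tau\ge1$. Then the infimum in~\eqref{kappa} is attained, $\varkappa(\tau)\ge1$, and
$$
\lim_{m\to\infty}\frac{K_m(\pi\tau)}{\gamma_m}=\sqrt{\varkappa(\tau)} .
$$
\end{theorem}

The next theorem gives estimates in the opposite direction.

\begin{theorem}\label{th3} The following assertions hold:

\smallskip
$(i)$ $K_m(5\pi/4)=\gamma_m$ for all $m\in\N$;

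\smallskip
$(ii)$ $K_m(\pi)\le\sqrt{8/7}\,\gamma_m$ for all $m\in\N$;

\smallskip
$(iii)$ $\varkappa(1)\le25/24$.
\end{theorem}

Since $\gamma_m\sim(\pi m)^{1/4}2^{-m}$, the three theorems yield the following information on questions (A) and (B).

\begin{corollary}
As $m\to\infty$,
$$
K_m(\pi)\sim\sqrt{\varkappa(1)}\;\frac{(\pi m)^{1/4}}{2^m},\qquad\text{where}\quad 1<\sqrt{\varkappa(1)}<1.021 .
$$
Moreover, $\delta_m\le1.25\,\pi$ for all $m$, and $\delta_m>1.0129\,\pi$ for all sufficiently large~$m$.
\end{corollary}

\begin{remark}\label{rem1}
In the last assertion of Theorem~\ref{th1}, the degree $n$ must grow with $m$. Namely, if $n$ is fixed, then~\eqref{JS} holds for all $f$ with $\delta=\pi$ and $K=(1+o(1))\gamma_m$ as $m\to\infty$.
\end{remark}

\begin{remark}\label{rem2}
We also have $K_2(\pi)>\gamma_2$. This case is elementary and may be known to specialists; a short proof is included in Section~4.
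\end{remark}

\section{Auxiliary results}

\subsection{Properties of the averaged differences}
Consider the even $2$-periodic function
\begin{equation}\label{phi}
\vp_m(u)=\gamma_m^2\Big(2\sin\frac{\pi u}2\Big)^{2m}=1+2\sum_{k=1}^m(-1)^kb_k\cos\pi ku,
\end{equation}
where $b_k=\binom{2m}{m+k}\big/\binom{2m}m$. Note that $b_1>\dots>b_m>0$ and $\int_0^1\vp_m=\int_1^2\vp_m=1$. By Parseval's identity,
\begin{equation}\label{Pars}
\gamma_m^2\,\|\Delta^m_{\pi s/n}f\|^2=\sum_{k\in\Z}|\widehat f_k|^2\vp_m\Big(\frac{ks}n\Big).
\end{equation}

Let $L_m(\tau)$ be the infimum of the masses of the nonnegative Borel measures $\mu$ on $[0,\tau]$ such that
\begin{equation}\label{adm}
\int_{[0,\tau]}\vp_m(ys)\dd\mu(s)\ge1\quad\text{for all}\quad y\ge1 .
\end{equation}
The first lemma is a standard duality statement, which goes back to Arestov (see~\cite{B}). We prove it in the form that we need.

\begin{lemma}\label{dual}
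For $\tau>0$ and $m\in\N$, we have $K_m(\pi\tau)^2=\gamma_m^2L_m(\tau)$. If $L_m(\tau)$ is finite, then the infimum defining it is attained.
\end{lemma}

\begin{proof}
If $\mu$ satisfies~\eqref{adm}, then integration of~\eqref{Pars} gives
$$
E_{n-1}(f)^2\le\gamma_m^2\int_{[0,\tau]}\|\Delta^m_{\pi s/n}f\|^2\dd\mu(s)\le\gamma_m^2\,\mu([0,\tau])\,\omega_m\Big(f,\frac{\pi\tau}n\Big)^2 .
$$
Hence $K_m(\pi\tau)^2\le\gamma_m^2L_m(\tau)$.

Conversely, let $A=K_m(\pi\tau)^2/\gamma_m^2<\infty$. Take a finite set $Y\subset[1,\infty)$ of rational numbers with a common denominator $n$, and a probability vector $(\nu_y)_{y\in Y}$. For $f(x)=\sum_{y\in Y}\sqrt{\nu_y}\,e^{inyx}$, relations~\eqref{JS} and~\eqref{Pars} give
$$
A\max_{0\le s\le\tau}\sum_{y\in Y}\nu_y\vp_m(ys)\ge1 .
$$
By the minimax theorem, there is a measure $\mu_Y\ge0$ of mass $A$ on $[0,\tau]$ that satisfies the inequality in~\eqref{adm} for all $y\in Y$. Let $Y$ increase to the set of all rationals in $[1,\infty)$. A weak$^*$ limit point of the measures $\mu_Y$ has mass $A$ and satisfies this inequality for rational $y\ge1$, and so, by continuity, for all $y\ge1$.
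\end{proof}

\begin{lemma}\label{approx}
Let $g$ be a continuous function on $[0,\infty)$ with compact support. Then

$(i)$ $\int\vp_m(ys)g(s)\dd s\to M_yg$ as $m\to\infty$, uniformly for $y$ in compact subsets of $(0,\infty)$;

$(ii)$ $\int\vp_m(ys)g(s)\dd s\to\int g(s)\dd s$ as $y\to\infty$, uniformly in $m$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{split}
\int\vp_m(ys)g(s)\dd s=\frac1y\sum_j\int_{-1}^1\vp_m(1+v)\,g\Big(\frac{j+v}y\Big)\dd v,
\end{equation}
and the sum has $O(1+y)$ nonzero terms. The kernel $\vp_m(1+v)$ is nonnegative, its integral over $[-1,1]$ equals $2$, and it does not exceed $(2m+1)\cos^{2m}(\pi v/2)$. Thus it tends to zero uniformly for $\eta\le|v|\le1$, for each $\eta>0$, and $(i)$ follows from the uniform continuity of $g$.

If we replace the kernel by $1$, the right-hand side of~\eqref{split} becomes $\int g$. This changes each integral over $[-1,1]$ by at most twice the oscillation of $g$ on an interval of length $2/y$, which proves $(ii)$.
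\end{proof}

\subsection{Properties of the midpoint sums}
The substitution $s=j/y$ shows that
\begin{equation}\label{sym}
\int h(y)\,M_yw\dd y=\int w(s)\,M_sh\dd s
\end{equation}
for nonnegative measurable $h$ and $w$. The same is true for complex $h$ if the integrals with $|h|$ are finite. For $h(y)=e^{-\e y}$, $\e>0$, we get
\begin{equation}\label{lap}
\int e^{-\e y}M_yw\dd y=\int\frac{w(s)}{s\sinh(\e/s)}\dd s\le\frac1\e\int w(s)\dd s .
\end{equation}
If $w\in\mathcal W_\tau$, the left-hand side is at least $e^{-\e}/\e$. Letting $\e\to0$, we obtain
\begin{equation}\label{one}
\int w(s)\dd s\ge1\quad\text{for all}\quad w\in\mathcal W_\tau .
\end{equation}
We shall prove that equality in~\eqref{one} is impossible if $\tau<\tau_0$.

Below, $\rho$ runs over the nontrivial zeros of $\zeta$, counted with multiplicity, and $\widetilde h(z)=\int h(y)y^{z-1}\dd y$ is the Mellin transform. Recall that $0<\Re\rho<1$, $\zeta(1-\rho)=0$, and $\sum_\rho|\rho|^{-2}<\infty$. We need von Mangoldt's explicit formula.

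\begin{lemma}[{see~\cite[Ch.~IV]{I}}]\label{Mang}
Let $\Lambda$ be the von Mangoldt function. If $x>1$ is not a prime power, then
\begin{equation}\label{expl}
\sum_{n\le x}\Lambda(n)=x-\sum_\rho\frac{x^\rho}\rho-\log2\pi-\frac12\log\Big(1-\frac1{x^2}\Big).
\end{equation}
The series is the limit of the sums over $|\operatorname{Im}\rho|\le T$ as $T\to\infty$, and these sums are uniformly bounded on compact subsets of $(1,\infty)$.
\end{lemma}

\begin{lemma}\label{zeros}
Let $1\le\tau<2$, and let $H\ge0$ be an integrable function on $(0,\infty)$ that vanishes on $(0,1)$. Suppose that
\begin{equation}\label{Hcond}
\int H(y)\dd y\le\tau\qquad\text{and}\qquad\widetilde H(\rho)=\frac{\tau^\rho}\rho\quad\text{for all }\rho .
\end{equation}
Then $\tau\ge\tau_0$.
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(1,\infty)$ be nonnegative. Multiplying~\eqref{expl} by $-h'(x)$ and integrating by parts, we obtain
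\begin{equation}\label{pos}
\sum_\rho\widetilde h(\rho)=\int h(x)\dd x-\sum_{n}\Lambda(n)h(n)-\int_1^\infty\frac{h(x)\dd x}{x(x^2-1)}\le\int h(x)\dd x .
\end{equation}

Fix $\e>0$ with $\tau(1+\e)<2$. Take a nonnegative $\eta\in C_c^\infty(1,1+\e)$ with $\int\eta(\lambda)\lambda^{-1}\dd\lambda=1$, and put
$$
G(y)=\int H(u)\,\eta\Big(\frac yu\Big)\frac{\dd u}u .
$$
This function is smooth and nonnegative, and it vanishes on a neighbourhood of $(0,1]$. Differentiation under the integral sign shows that $y^kG^{(k)}(y)$ is integrable for $k=0,1,2$. Also, $\widetilde G(z)=\widetilde H(z)\widetilde\eta(z)$ for $\Re z\le1$.

We claim that the inequality in~\eqref{pos} holds for $h=G$. Let $\theta$ be a smooth function with $0\le\theta\le1$, $\theta=1$ on $(0,1]$, and $\theta=0$ on $[2,\infty)$. Put $h_R(y)=G(y)\theta(y/R)$ for $R\ge1$. Two integrations by parts give
$$
|\widetilde h_R(\rho)|\le\frac1{|\rho(\rho+1)|}\int_1^\infty y^2|h_R''(y)|\dd y\le\frac C{|\rho|^2},
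$$
where $C$ does not depend on $R$ and $\rho$. Since $\widetilde h_R(\rho)\to\widetilde G(\rho)$ as $R\to\infty$, the claim follows by dominated convergence. Together with the first condition in~\eqref{Hcond}, it gives
\begin{equation}\label{up}
\sum_\rho\widetilde G(\rho)\le\int G(y)\dd y\le\tau\int\eta(\lambda)\dd\lambda .
\end{equation}

On the other hand, the left-hand side of~\eqref{expl} vanishes for $1<x<2$. Therefore, the second condition in~\eqref{Hcond} and Lemma~\ref{Mang} yield
\begin{equation*}
\begin{split}
\sum_\rho\widetilde G(\rho)&=\sum_\rho\int\frac{(\tau\lambda)^\rho}\rho\,\eta(\lambda)\frac{\dd\lambda}\lambda\\
&=\int\Big(\tau\lambda-\log2\pi-\frac12\log\Big(1-\frac1{\tau^2\lambda^2}\Big)\Big)\eta(\lambda)\frac{\dd\lambda}\lambda\\
&\ge\tau\int\eta(\lambda)\dd\lambda-\log2\pi-\frac12\log\Big(1-\frac1{\tau^2(1+\e)^2}\Big).
\end{split}
\end{equation*}
Comparing this with~\eqref{up}, we find that $1-\tau^{-2}(1+\e)^{-2}\ge(2\pi)^{-2}$, that is, $\tau(1+\e)\ge\tau_0$. It remains to let $\e\to0$.
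\end{proof}

Theorem~\ref{th1} rests on the following lemma.

\begin{lemma}\label{key}
If $\tau\ge1$, $w\in\mathcal W_\tau$, and $\int w(s)\dd s=1$, then $\tau\ge\tau_0$.
\end{lemma}

\begin{proof}
We may assume that $\tau<2$. The error $r(y)=M_yw-1$ satisfies $r\ge-1$ everywhere, $r=-1$ on $(0,1/\tau)$, and $r\ge0$ almost everywhere on $(1,\infty)$. By~\eqref{lap},
\begin{equation}\label{budget}
-\int e^{-\e y}r(y)\dd y=\frac1\e\int w(s)\Big(1-\frac{\e/s}{\sinh(\e/s)}\Big)\dd s\ge0 .
\end{equation}
Let $\e\to0$ and use monotone convergence on $(1,\infty)$. We see that $r$ is integrable on $(0,\infty)$ and
\begin{equation}\label{intr}
\int r(y)\dd y\le0 .
\end{equation}

Next, the left-hand side of~\eqref{budget} is at most $1$. The expression in parentheses in~\eqref{budget} is nonnegative, and for $s\le\e$ it is at least $1-1/\sinh1>1/7$. Hence $\int_0^\e w(s)\dd s\le7\e$ for all $\e>0$. Consequently, the integral
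$$
W(z)=\int w(s)s^{-z}\dd s
$$
converges absolutely and is holomorphic for $\Re z<1$.

Now put
$$
H(y)=M_{y/\tau}w-\chi_{[\tau,\infty)}(y)=r(y/\tau)+\chi_{(0,\tau)}(y).
$$
This function is integrable, is nonnegative almost everywhere, and vanishes on $(0,1)$. By~\eqref{intr}, we have $\int H\le\tau$. If $\Re z<0$ and $h(y)=y^{z-1}$, then
$$
M_sh=2s^{-z}\sum_jj^{z-1}=2(1-2^{z-1})\zeta(1-z)s^{-z}.
$$
Thus, by~\eqref{sym},
\begin{equation}\label{Muntz}
\widetilde H(z)=\tau^z\Big(2(1-2^{z-1})\zeta(1-z)W(z)+\frac1z\Big),\qquad\Re z<0 .
\end{equation}
Both sides are holomorphic for $\Re z<1$, $z\ne0$, so~\eqref{Muntz} holds in this larger domain. At $z=\rho$ it gives $\widetilde H(\rho)=\tau^\rho/\rho$. The assertion now follows from Lemma~\ref{zeros}.
\end{proof}

\subsection{Properties of a cubic weight}
All three parts of Theorem~\ref{th3} are obtained from the weight
$$
w_0(s)=\frac{24}5\,s(1-s)\Big(\frac74-s\Big)\chi_{[0,1]}(s),
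$$
for which $\int w_0(s)\dd s=1$.

\begin{lemma}\label{cubic}
For all $m\in\N$ and $y\ge5/4$, we have
$$
\int\vp_m(ys)w_0(s)\dd s\ge1\qquad\text{and}\qquad M_yw_0\ge1 .
$$
\end{lemma}

\begin{proof}
The second inequality follows from the first one and Lemma~\ref{approx}~$(i)$. Integration by parts gives
$$
\int w_0(s)\cos ts\dd s=-\frac{24}{5}\,\frac{p(t)}{t^2},\qquad
p(t)=\frac74+\frac34\cos t+\frac{\sin t}{2t}-\frac{6(1-\cos t)}{t^2}.
$$
Put $t=\pi y\ge5\pi/4$. By~\eqref{phi},
$$
\int\vp_m(ys)w_0(s)\dd s=1+\frac{48}{5t^2}\sum_{k=1}^m(-1)^{k+1}b_k\frac{p(kt)}{k^2}.
$$
The numbers $b_k$ are positive and decrease. By Abel's transformation, it is therefore enough to show that
\begin{equation}\label{SN}
S_N=\sum_{k=1}^N(-1)^{k+1}\frac{p(kt)}{k^2}\ge0\quad\text{for all } N\in\N\text{ and } t\ge\frac{5\pi}4 .
\end{equation}

With $c=\cos(t/2)$ and $\sigma=\sin(t/2)$, we have
$$
p(t)=1+\frac32c^2+\frac{\sigma c}t-\frac{12\sigma^2}{t^2}=\frac52-\frac32\sigma^2+\frac{\sigma c}t-\frac{12\sigma^2}{t^2}.
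$$
Completing the squares, we get
\begin{equation}\label{pb}
1-\frac{73}{6t^2}\le p(t)\le\frac52+\frac1{6t^2},\qquad t>0 .
\end{equation}
For $t\ge5\pi/4$, one has $73/(6t^2)<0.79$. In particular, $p(t)>0$ for such $t$, and it suffices to prove~\eqref{SN} for even $N$.

Let $N$ be even. For $l\in\{3,5\}$, denote by $R_l$ the part of $S_N$ with $k\ge l$; it may be empty. Put $d_j=j^{-2}-\frac52(j+1)^{-2}$. Then $d_1=3/8$, $d_3=-13/288$, $d_j<0$ for $j\ge3$, and $\sum_jd_j=\pi^2/48$. By~\eqref{pb},
$$
R_l\ge\sum_{j\ge l}d_j-0.79\sum_{k\ge l}k^{-4}.
$$
Since $\sum_{k\ge3}k^{-4}<0.02$ and $\sum_{k\ge5}k^{-4}<0.004$, we obtain
\begin{equation}\label{R}
R_3>-0.186\qquad\text{and}\qquad R_5>-0.128 .
\end{equation}

\emph{1) The case $t\ge7\pi/5$.} If $t\le13\pi/5$, then $\cos t>-0.31$ and $t>4.39$, so that
$$
p(t)>\frac74-\frac34\cdot0.31-\frac1{2\cdot4.39}-\frac{6\cdot1.31}{4.39^2}>0.99 .
$$
If $t\ge13\pi/5$, then $p(t)>0.817$ by~\eqref{pb}. In both subcases, \eqref{pb} gives $p(2t)/4<0.626$. Hence, by~\eqref{R},
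$$
S_N=p(t)-\frac{p(2t)}4+R_3>0.817-0.626-0.186>0 .
$$

\emph{2) The case $5\pi/4\le t\le7\pi/5$.} Write $t=\pi+u$, where $\pi/4\le u\le2\pi/5$. The function $\frac34\cos u+\frac2{5\pi}\sin u$ decreases on this interval. Therefore,
$$
p(t)\ge\frac74-\Big(\frac34+\frac2{5\pi}\Big)\frac{\sqrt2}2-\frac{6(1+\sqrt2/2)}{(5\pi/4)^2}>0.465 .
$$
Since $2t\in[5\pi/2,14\pi/5]$, we have $\cos2t\le0$ and
$$
p(2t)\le\frac74+\frac1{5\pi}-\frac6{(14\pi/5)^2}<1.74 .
$$
Since $|3t-4\pi|\le\pi/4$, we have
$$
p(3t)\ge\frac74+\frac{3\sqrt2}8-\frac{\sqrt2}{15\pi}-\frac{6(1-\sqrt2/2)}{(15\pi/4)^2}>2.23 .
$$
Finally, $4t\in[5\pi,28\pi/5]$, whence $\sin4t\le0$, $\cos4t<0.31$, and $p(4t)<1.99$. Thus $S_2>0.465-0.435=0.03$. For $N\ge4$, \eqref{R} gives
$$
S_N>0.03+\frac{2.23}9-\frac{1.99}{16}-0.128>0 .
$$
This proves~\eqref{SN}.
\end{proof}

\section{Proofs of the main results}

We begin with Theorem~\ref{th3}, which also shows that the quantities in Theorem~\ref{th2} are finite.

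\begin{proof}[Proof of Theorem~\ref{th3}]
\emph{Part $(i)$.} By Lemma~\ref{cubic}, the probability measure $\frac45w_0(\frac45s)\dd s$ on $[0,5/4]$ satisfies~\eqref{adm}. Hence $K_m(5\pi/4)\le\gamma_m$ by Lemma~\ref{dual}. The reverse inequality follows from~\eqref{Ch} and the monotonicity of $K_m$.

For the remaining parts, observe that
$$
w_0(1-u)=u\Big(\frac{18}5+\frac65u-\frac{24}5u^2\Big),\qquad0\le u\le1 .
$$
It follows that
\begin{equation}\label{lin}
w_0(1-u)\ge\frac{18}5u\ \text{ for }\ 0\le u\le\frac14,\qquad
w_0(1-u)\ge\frac72u\ \text{ for }\ 0\le u\le\frac27 .
\end{equation}

\emph{Part $(ii)$.} On $[0,1]$, put $v(s)=w_0(s)+\big(1-\frac72(1-s)\big)_+$. Then $\int_0^1v=8/7$. By Lemmas~\ref{dual} and~\ref{cubic}, we only need to check that
\begin{equation}\label{need}
\int_0^1\vp_m(ys)v(s)\dd s\ge1\quad\text{for}\quad1\le y\le\frac54 .
\end{equation}

By~\eqref{lin}, $v\ge1$ on $[5/7,1]$. On $[0,5/7]$, the function $v=w_0$ is concave, with $v(0)=0$ and $v(1/2)=3/2$. So there is $s_1\in(0,1/2)$ such that $v\le1$ on $[0,s_1]$ and $v\ge1$ on $[s_1,1]$. Since $\int_0^1v\ge1$, this implies
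\begin{equation}\label{tail}
\int_{1-a}^1v(s)\dd s\ge a\quad\text{for all}\quad0<a\le1 .
\end{equation}

For $0\le u\le2$, we can write
$$
\vp_m(u)=\int_0^1\frac1a\,\chi_{[1-a,1+a]}(u)\dd\nu(a),\qquad\dd\nu(a)=-a\,\vp_m'(1+a)\dd a,
$$
and $\nu$ is a probability measure on $[0,1]$. Thus~\eqref{need} will follow if $\int_Jv\ge a$ for all $a\in(0,1]$, where $J=\{s\in[0,1]:|ys-1|\le a\}$. If $1+a\ge y$, then $J\supset[1-a,1]$, and we apply~\eqref{tail}. If $1+a<y$, then $a<1/4$, and $J$ is an interval of length $2a/y>a$ contained in $[3/5,1]$, where $v\ge1$. This proves~\eqref{need}.

\emph{Part $(iii)$.} Put $w(s)=w_0(s)+3(s-5/6)_+\,\chi_{[0,1]}(s)$. Then $\int w=25/24$, and $M_yw\ge1$ for $y\ge5/4$ by Lemma~\ref{cubic}. For $1\le y\le5/4$, write $1/y=1-u$ with $0\le u\le1/5$. Then $M_yw=2(1-u)w(1-u)$. If $u\le1/6$, then~\eqref{lin} gives
$$
w(1-u)\ge\frac12+\frac35u\ge\frac12+\frac u{2(1-u)}=\frac1{2(1-u)} .
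$$
If $1/6\le u\le1/5$, then~\eqref{lin} gives $M_yw\ge\frac{36}5u(1-u)\ge1$. Therefore, $w\in\mathcal W_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The inequality $\varkappa(\tau)\ge1$ is~\eqref{one}. In view of Lemma~\ref{dual}, it is enough to prove that
\begin{equation}\label{liminf}
\int w(s)\dd s\le\liminf_{m\to\infty}L_m(\tau)\quad\text{for some}\quad w\in\mathcal W_\tau
\end{equation}
and that
\begin{equation}\label{limsup}
\limsup_{m\to\infty}L_m(\tau)\le\int w(s)\dd s\quad\text{for every}\quad w\in\mathcal W_\tau .
\end{equation}

We first prove~\eqref{liminf}. Let $\mu_m$ be an extremal measure for $L_m(\tau)$. By Theorem~\ref{th3}~$(ii)$, its mass is at most $8/7$. Along a subsequence, $\mu_m$ converges weak$^*$ to a measure $\mu$ on $[0,\tau]$ of mass $\liminf_mL_m(\tau)$.

Let $h\ge0$ be a continuous function with compact support in $(1,Y)$ for some $Y>1$. By~\eqref{adm},
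\begin{equation}\label{weak}
\int_{[0,\tau]}\bigg(\int\vp_m(ys)h(y)\dd y\bigg)\dd\mu_m(s)\ge\int h(y)\dd y .
\end{equation}
Set $M_0h=0$. The inner integral in~\eqref{weak} tends to the continuous function $M_sh$ uniformly on $[0,\tau]$. Indeed, for $s\ge1/(2Y)$ this is Lemma~\ref{approx}~$(i)$. For $s\le1/(2Y)$, we have $M_sh=0$, while $\vp_m(ys)\le\vp_m(1/2)\to0$ on the support of $h$. Therefore,
\begin{equation}\label{weak2}
\int_{[0,\tau]}M_sh\dd\mu(s)\ge\int h(y)\dd y .
\end{equation}

Write $\dd\mu=w(s)\dd s+\dd\mu'$, where $\mu'$ is concentrated on a Lebesgue null set $Z$. The functional $h\mapsto\int M_sh\dd\mu'(s)$ is given by a measure $\lambda$ on $(1,\infty)$ concentrated on the null set $\bigcup_j\{j/s:s\in Z,\ s>0\}$. By~\eqref{sym} and~\eqref{weak2}, we have $M_yw\dd y+\dd\lambda\ge\dd y$ on $(1,\infty)$. Passing to the absolutely continuous parts, we get $M_yw\ge1$ for almost every $y>1$. Thus $w\in\mathcal W_\tau$, and~\eqref{liminf} follows.

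Now we prove~\eqref{limsup}. Let $w\in\mathcal W_\tau$ and $0<\e<1/2$. Take a nonnegative $\eta\in C_c^\infty(1,1+\e)$ with $\int\eta=1$, and put
$$
w_1(s)=\int\lambda w(\lambda s)\eta(\lambda)\dd\lambda,\qquad w_2=2\chi_{[1/(1+2\e),\,1]} .
$$
The function $w_1$ is continuous on $(0,\infty)$ and vanishes for $s\ge\tau$. Moreover, $\int w_1=\int w\ge1$ and
\begin{equation}\label{w1}
M_yw_1=\int(M_{y/\lambda}w)\,\eta(\lambda)\dd\lambda\ge1\quad\text{for all}\quad y\ge1+\e .
\end{equation}
We claim that for all sufficiently large $m$,
\begin{equation}\label{claim}
\int\vp_m(ys)\big(w_1(s)+w_2(s)\big)\dd s\ge1-2\e\quad\text{for all}\quad y\ge1 .
\end{equation}

Choose a continuous function $g$ on $[0,\infty)$ with $0\le g\le w_1$ and $\int g\ge1-\e$. By Lemma~\ref{approx}~$(ii)$, there is $Y>2$ such that the inequality in~\eqref{claim} holds for all $y\ge Y$ and all $m$.

Next, choose a continuous function $g_1$ on $[0,\infty)$ with $0\le g_1\le w_1$ and $g_1=w_1$ on $[1/Y,\infty)$. Then $M_yg_1=M_yw_1$ for $y\le Y$. By~\eqref{w1} and Lemma~\ref{approx}~$(i)$, the inequality in~\eqref{claim} holds on $[1+\e,Y]$ for all large $m$.

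Finally, for $1\le y\le1+\e$,
$$
\int\vp_m(ys)w_2(s)\dd s\ge\frac2{1+\e}\int_{(1+\e)/(1+2\e)}^1\vp_m(u)\dd u,
$$
and the right-hand side tends to $2/(1+\e)>1$ as $m\to\infty$. This proves~\eqref{claim}.

Since $\tau\ge1$, the function $w_1+w_2$ is supported in $[0,\tau]$. Hence, for large $m$,
$$
L_m(\tau)\le\frac1{1-2\e}\bigg(\int w(s)\dd s+4\e\bigg).
$$
Letting $\e\to0$, we arrive at~\eqref{limsup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\tau=\delta/\pi\in[1,\tau_0)$. By Theorem~\ref{th2}, the limit exists and equals $\sqrt{\varkappa(\tau)}$, and $\varkappa(\tau)=\int w\ge1$ for some $w\in\mathcal W_\tau$. By Lemma~\ref{key}, the equality $\int w=1$ is impossible. Hence $\varkappa(\tau)>1$. The last assertion of the theorem holds with any $c\in(1,\sqrt{\varkappa(1)})$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem1}]
For fixed $n$, the first part of the proof of Lemma~\ref{dual} uses~\eqref{adm} only at the points $y=k/n$ with $k\ge n$. Let $0<\e<1$. If $y\ge1/\e$, then
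$$
\int_0^1\vp_m(ys)\dd s\ge\frac{\lfloor y\rfloor}y\ge1-\e .
$$
To the measure $(1-\e)^{-1}\dd s$ on $[0,1]$ we add an atom of mass $1/\vp_m(1)$ at $1/y$ for each of the finitely many points $y=k/n\in[1,1/\e)$. The resulting measure satisfies the required inequalities. Since $\vp_m(1)\to\infty$, its mass tends to $(1-\e)^{-1}$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem2}]
Suppose that $K_2(\pi)\le\gamma_2$. By Lemma~\ref{dual}, some measure $\mu$ on $[0,1]$ of mass at most $1$ satisfies~\eqref{adm} with $m=2$. Put $F(y)=\int_{[0,1]}\cos\pi ys\dd\mu(s)$. Since $\vp_2(u)=1-\frac43\cos\pi u+\frac13\cos2\pi u$, we have
\begin{equation}\label{two}
4F(y)\le F(2y),\qquad y\ge1 .
\end{equation}
As $F$ is bounded, iteration of~\eqref{two} gives $F\le0$ on $[1,\infty)$. Since $\int e^{-\e y}F(y)\dd y\ge0$ for all $\e>0$, the function $F$ is integrable. Hence the even extension of $\mu$ has a continuous density $g\ge0$ on $\R$, and $g(1)=0$.

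Abel summation of the cosine series of $g$ on $[0,1]$ gives
$$
0\le g(0)-g(1)=4\sum_jF(j).
$$
Thus $F(j)=0$ for all odd $j$. By~\eqref{two} and the inequality $F\le0$, it follows that $F(k)=0$ for all $k\in\N$. So $g$ is constant on $[0,1]$, and this constant is $g(1)=0$. This contradicts~\eqref{adm}.
\end{proof}

\end{document}
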